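\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{thry}{Theorem}[section]
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\newtheorem*{thmain}{Theorem \ref{Main}}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\hg{\mathfrak h}
\def\mg{\mathfrak m}
\def\sg{\mathfrak s}
\def\Oc{\mathcal O}
\def\GL{\mathrm{GL}}
\def\OO{\mathrm{O}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title{Infinitesimal homogeneity and orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a section $\sigma$ of an associated vector bundle which is infinitesimally homogeneous with respect to a principal connection $B_0$. Bazdar and Teleman proved that, under a reductivity hypothesis, some connection $B$ makes $\sigma$, its $B_0$-derivatives and $B-B_0$ parallel. We give a short proof. The derivatives of $\sigma$ form a map $\Phi$ into a single orbit, and an explicit formula gives a connection $B$ for which $\Phi$ is parallel. The tensor $B-B_0$ is then parallel because it is a function of $\Phi$.

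We also deduce their characterizations of locally homogeneous and locally symmetric triples, using only this theorem and a classical linear differential equation of Cartan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical results describe the local isometries of a Riemannian manifold by means of parallel tensors. The first is due to Cartan, the second to Ambrose and Singer \cite{AS}, \cite{Si}. Write $\nabla^g$ for the Levi-Civita connection of a metric $g$, and $R^g$ for its curvature.

\begin{thry}
A connected Riemannian manifold $(M,g)$ is locally symmetric exactly when $\nabla^gR^g=0$. It is locally homogeneous exactly when some metric connection $\nabla$ has $\nabla$-parallel torsion $T^\nabla$ and curvature $R^\nabla$.
\end{thry}

Bazdar and Teleman \cite{BT} extended both statements to \emph{triples} $(g,P\to M,A_0)$, where $P$ is a principal $K$-bundle over $(M,g)$ and $A_0$ is a connection on $P$.

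\begin{dt}
A local automorphism of a triple is a bundle isomorphism $P_{U_1}\to P_{U_2}$ which preserves $A_0$ and covers an isometry $\varphi:U_1\to U_2$ between open subsets of $M$. The triple is
\begin{enumerate}
\item locally symmetric, if for every $x\in M$ some local automorphism with $U_1=U_2\ni x$ fixes $P_x$ pointwise and has $d_x\varphi=-\id$;
\item locally homogeneous, if for all $x_1,x_2\in M$ some local automorphism has $\varphi(x_1)=x_2$.
\end{enumerate}
\end{dt}

\begin{thry}[{\cite[Theorem 1.4 and Section 4.2]{BT}}]\label{Triples}
Let $(g,P\to M,A_0)$ be a triple with $M$ connected and $K$ compact.
\begin{enumerate}
\item Its local symmetry is equivalent to
$$\nabla^gR^g=0,\qquad (\nabla^g\otimes\nabla^{A_0})F^{A_0}=0 .$$
\item Its local homogeneity is equivalent to the existence of a metric connection $\nabla$ and a connection $A$ on $P$ with
$$\nabla R^\nabla=0,\quad \nabla T^\nabla=0,\quad (\nabla\otimes\nabla^A)F^A=0,\quad (\nabla\otimes\nabla^A)(A-A_0)=0 .$$
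\end{enumerate}
\end{thry}

They obtain the pair $(\nabla,A)$ from their main theorem, a general statement about sections of associated bundles. From the same statement they derive the theorems of Kiri\v{c}enko \cite{Ki} and Opozda \cite{Op}, and analogues for spinors. The purpose of this article is to give it a simpler proof.

\subsection{The theorem on infinitesimally homogeneous sections}\label{Setting}

Manifolds and Lie groups are, as usual, second countable. Let $\pi:Q\to M$ be a principal bundle over an $n$-manifold, with an arbitrary Lie group $G$ as structure group. We are given a representation $r:G\to\GL(n)$ and an $r$-morphism $f:Q\to L(M)$ to the frame bundle, so that $T_M=Q\times_r\R^n$. Neither $r$ nor $f$ need be injective.

For a finite dimensional $G$-module $Y$, we identify the sections of $Q\times_GY$ with the smooth maps $\tau:Q\to Y$ satisfying $\tau(q\gamma)=\gamma^{-1}\tau(q)$ for $\gamma\in G$. The covariant derivative $\nabla^B\tau$ with respect to a connection $B$ on $Q$ is a map of the same kind, with values in $\Hom(\R^n,Y)$. The symbol $\nabla^B$ thus covers all the tensor product connections induced by $B$.

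Fix a connection $B_0$, a finite dimensional $G$-module $V$ and a section $\sigma$ of $Q\times_GV$. Put
$$\sigma_0\coloneqq\sigma,\qquad \sigma_{i+1}\coloneqq\nabla^{B_0}\sigma_i,\qquad
\hg_q(j)\coloneqq\{a\in\g\mid a\cdot\sigma_i(q)=0\text{ for }0\le i\le j\}.$$
The least $j\geq 0$ with $\hg_q(j)=\hg_q(j+1)$ depends only on $x=\pi(q)$, and is denoted by $k_x$.

\begin{dt}\label{InfHom}
The section $\sigma$ is infinitesimally homogeneous with respect to $B_0$ if any two points $x_1,x_2\in M$ have lifts $q_1,q_2\in Q$ with $\sigma_i(q_1)=\sigma_i(q_2)$ for $0\le i\le k_{x_1}+1$.
\end{dt}

This is \cite[Definition 1.6]{BT}, the equivariant isomorphism of fibers required there being $q_1\gamma\mapsto q_2\gamma$. For such a section $\hg_{q_1}(j)=\hg_{q_2}(j)$ when $j\le k_{x_1}+1$, so $k_x$ is a constant $k$. Choose $q_0\in Q$ and set
$$\Phi\coloneqq(\sigma_0,\dots,\sigma_{k+1}):Q\to W\coloneqq\bigoplus_{i=0}^{k+1}(\R^{n*})^{\otimes i}\otimes V,\qquad w\coloneqq\Phi(q_0).$$
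Let $H\subset G$ be the stabilizer of $w$, denoted by $H^\sigma_{q_0}$ in \cite{BT}. The pair $(G,H)$ is \emph{reductive} if $\g=\hg\oplus\mg$ for some $\Ad_H$-invariant subspace $\mg$. The main theorem \cite[Theorem 2.13]{BT} reads:

\begin{thmain}
If $\sigma$ is infinitesimally homogeneous with respect to $B_0$ and $(G,H)$ is reductive, then $Q$ carries a connection $B$ satisfying
\begin{enumerate}
\item $\nabla^B\sigma_i=0$ for $0\le i\le k+1$;
\item $\nabla^B(B-B_0)=0$.
\end{enumerate}
\end{thmain}

The proof in \cite{BT} has four steps. The bundle is reduced to $H$, and an auxiliary connection $B'$ is chosen on the reduction. The equations $\nabla^{B'}\sigma_i=0$ are differentiated with a Leibniz formula, which shows that the derivative of $B'-B_0$ has values in the subbundle of $\ad(Q)$ defined by $\hg$. The connection $B'$ is then corrected. Finally, a parallel splitting of $\ad(Q)$ shows that the new derivative also has values in a complementary subbundle, and hence vanishes.

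Our proof uses no reduced bundle, auxiliary connection, Leibniz formula or parallel splitting, and never computes a derivative of $B-B_0$. The complement $\mg$ gives a right inverse $\mu$ of the infinitesimal action on the orbit $Gw$, and we put
$$B\coloneqq B_0-\mu(\nabla^{B_0}\Phi).$$
Then $\Phi$ is $B$-parallel by construction. The definition of $k$ says that a tangent vector to the orbit is determined by its components of order at most $k$. For $\nabla^{B_0}\Phi$ these components are $\sigma_1,\dots,\sigma_{k+1}$, which are part of $\Phi$. So $B-B_0$ is a function of $\Phi$, and is therefore parallel too.

What is new is this argument, not the connection. The latter agrees with the one found in \cite{BT}, and in the Riemannian case with the canonical connection of Kowalski and Tricerri \cite{Ko}, \cite{KT}. See also Nicolodi and Tricerri \cite{NT} and, for the use of reductivity with noncompact groups, \cite{Op} and \cite{Lu}. The linear system (\ref{Killing}) satisfied by $B-B_0$ is Nomizu's system for Killing generators \cite{No}, and it is well known that the canonical connection solves it \cite[Remark 2.5]{Ped}.

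The closest earlier arguments we know occur in two proofs of Singer's homogeneity theorem. Console and Olmos \cite{CO} solve Nomizu's system by differentiating a curve in an orbit. Pecastaing \cite[Lemma 3.2]{Pec} observes that a level set on which one more derivative is constant has constant tangent spaces in a Cartan parallelism; our proof of (2) rests on the same principle. These two proofs produce Killing fields from the curvature and do not construct a connection as in Theorem \ref{Main}.

Section \ref{SecMain} contains the proof of Theorem \ref{Main}, including the standard facts it needs. In Section \ref{SecTriples} we deduce Theorem \ref{Triples}. There, Cartan's method of polar coordinates replaces the linear connection on the total space $P$ and the spaces of affine germs used in \cite{BT}. No result of \cite{BT} is assumed.

\section{A direct construction for infinitesimally homogeneous sections}\label{SecMain}

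\subsection{Two standard facts}

Let $\theta$ be the $\R^n$-valued form $\theta_q\coloneqq f(q)^{-1}\circ\pi_*$ on $Q$. For a connection $B$ and $v\in\R^n$, let $X^B_v$ be the $B$-horizontal vector field with $\theta(X^B_v)=v$. Then $(\nabla^B\tau)(v)=X^B_v\tau$. In particular, \emph{a section is $B$-parallel if and only if it is constant along every $B$-horizontal curve in $Q$}.

A form $\beta\in A^1(M,\ad(Q))$ is an equivariant map $q\mapsto\beta_q\in\Hom(\R^n,\g)$. If $\omega_0$ is the connection form of $B_0$, then $B=B_0+\beta$ has connection form $\omega_0+\beta(\theta)$. Hence $X^B_v=X^{B_0}_v-\beta(v)^\#$, where $a^\#$ denotes the fundamental field of $a\in\g$. Equivariance gives $a^\#\tau=-a\cdot\tau$, so
\begin{equation}\label{Var}
X^B_v\tau=X^{B_0}_v\tau+\beta(v)\cdot\tau .
\end{equation}

The second fact concerns the orbit $\Oc\coloneqq Gw$. With the manifold structure of $G/H$, it is an injectively immersed submanifold of $W$, and $T_z\Oc=\g\cdot z$. The following lemma is immediate when $\Oc$ is embedded, for instance when $G$ is compact. The general case is classical \cite[5.14]{KMS}, and is also needed for the reduction step in \cite{BT}. We recall the proof.

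\begin{lm}\label{Orbit}
A smooth map $\Phi:Q\to W$ with values in $\Oc$ is smooth as a map to $\Oc$.
\end{lm}

\begin{proof}
Let $z=\Phi(q)$, with stabilizer algebra $\g_z$, and choose linear splittings $\g=\g_z\oplus\sg$ and $W=\g\cdot z\oplus C$. The map $(a,c)\mapsto\exp(a)(z+c)$ is a diffeomorphism from a product neighborhood of $0$ in $\sg\times C$ onto a neighborhood of $z$ in $W$. Since $\dim\sg=\dim\Oc$, each slice $c=\mathrm{const}$ that meets $\Oc$ is an open subset of the manifold $\Oc$. These slices are disjoint, so there are at most countably many. Thus, on a small connected neighborhood of $q$, the continuous function $c\circ\Phi$ has countable image and must vanish. There $\Phi=\exp(a\circ\Phi)z$, which is smooth as a map to $\Oc$.
\end{proof}

\subsection{The adapted connection}

Let $\g=\hg\oplus\mg$ with $\mg$ invariant under $\Ad_H$. For $z=\gamma w\in\Oc$, the space $\mg_z\coloneqq\Ad_\gamma\mg$ depends only on $z$ and is a complement of $\g_z$. So $a\mapsto a\cdot z$ is an isomorphism $\mg_z\to T_z\Oc$. Its inverse $\mu_z$ satisfies
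\begin{equation}\label{Mu}
\mu_z(\xi)\cdot z=\xi,\qquad \mu_{\gamma z}(\gamma\xi)=\Ad_\gamma\,\mu_z(\xi)\qquad(\xi\in T_z\Oc,\ \gamma\in G).
\end{equation}
The second identity, together with local sections of $G\to\Oc$, shows that $\mu$ is a smooth $\g$-valued $1$-form on $\Oc$. It is known as the Maurer--Cartan form of the reductive space \cite[Chapter 1]{BR}.

\begin{thry}\label{Main}
If $\sigma$ is infinitesimally homogeneous with respect to $B_0$ and $(G,H)$ is reductive, then $Q$ carries a connection $B$ satisfying
\begin{enumerate}
\item $\nabla^B\sigma_i=0$ for $0\le i\le k+1$;
\item $\nabla^B(B-B_0)=0$.
\end{enumerate}
\end{thry}

\begin{proof}
By Definition \ref{InfHom}, $\Phi$ takes its values in $\Oc$. By Lemma \ref{Orbit} we can define
$$\xi_q(v)\coloneqq(X^{B_0}_v\Phi)(q)\in T_{\Phi(q)}\Oc,\qquad \beta_q(v)\coloneqq-\mu_{\Phi(q)}\big(\xi_q(v)\big),$$
and $\beta$ is smooth. It is equivariant because $\Phi$, $\xi=\nabla^{B_0}\Phi$ and $\mu$ are. So $B\coloneqq B_0+\beta$ is a connection.

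(1) By (\ref{Var}) and (\ref{Mu}), $X^B_v\Phi=\xi(v)+\beta(v)\cdot\Phi=0$.

(2) Let $q$, $q'$ lie on a $B$-horizontal curve. By (1), $\Phi$ takes the same value $z=(z_0,\dots,z_{k+1})$ at both points. Hence $\xi_q(v)$ and $\xi_{q'}(v)$ both belong to $T_z\Oc$, and
$$\xi_q(v)-\xi_{q'}(v)=a\cdot z\quad\text{for some }a\in\g .$$
For $i\le k$ the two vectors have the same $i$-th component $z_{i+1}(v)$, since $X^{B_0}_v\sigma_i=\sigma_{i+1}(v)$. Therefore $a\in\hg_q(k)=\hg_q(k+1)$, which means that $a\cdot z=0$. It follows that $\xi_q=\xi_{q'}$, and so $\beta_q=\beta_{q'}$. Thus $\beta$ is constant along $B$-horizontal curves.
\end{proof}

\begin{re}
By (\ref{Var}), the condition $\nabla^B\sigma_i=0$ is equivalent to
\begin{equation}\label{Killing}
\sigma_{i+1}(v)+\beta(v)\cdot\sigma_i=0\qquad(v\in\R^n).
\end{equation}
As $\beta$ is parallel, this identity shows that $\sigma_{i+1}$ is parallel whenever $\sigma_i$ is. So (1) holds for all $i\ge0$; compare \cite[Lemma 2.1]{Op}.
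\end{re}

\begin{re}
Formula (\ref{Var}) also shows that $B$ is the only connection satisfying (1) for which $(B-B_0)_q$ has values in $\mg_{\Phi(q)}$ for every $q$. This identifies it with the connection of \cite{BT}. When $G$ is compact one can take $\mg=\hg^\perp$ for an invariant inner product, and $\beta(v)$ is then the shortest solution of the linear system (\ref{Killing}) with $0\le i\le k$.
\end{re}

\section{Application to locally homogeneous and locally symmetric triples}\label{SecTriples}

\subsection{Polar coordinates}

Let $(Q,f)$ be as in Section \ref{Setting}, and let $B$ be a connection with connection form $\omega$. Its torsion $T:Q\to\Hom(\Lambda^2\R^n,\R^n)$ and curvature $F:Q\to\Hom(\Lambda^2\R^n,\g)$ are given by the structure equations
\begin{equation}\label{Str}
\begin{aligned}
T(\theta Z,\theta Z')&=d\theta(Z,Z')+\omega(Z)\cdot\theta(Z')-\omega(Z')\cdot\theta(Z),\\
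F(\theta Z,\theta Z')&=d\omega(Z,Z')+[\omega(Z),\omega(Z')].
\end{aligned}
\end{equation}
The next lemma is Cartan's equivalence argument (see \cite[Chapter VI, Section 7]{KN}), carried out on $Q$ in place of $L(M)$.

\begin{lm}\label{Polar}
Suppose that $T$, $F$ and a form $\beta\in A^1(M,\ad(Q))$ are $B$-parallel, and that $(T,F,\beta)$ takes the same value at $q_1$ and $q_2$. Then there is a bundle isomorphism $\Psi:Q_{U_1}\to Q_{U_2}$ over open subsets of $M$ which sends $q_1$ to $q_2$ and preserves $\theta$ and $B-\beta$. If $r(G)\subset\OO(n)$ and $\pi(q_1)=\pi(q_2)$, one can take $U_1=U_2$.
\end{lm}

\begin{proof}
For $v$ in a small ball $D\subset\R^n$ centered at $0$, let $e_q(v)$ be the image of $q$ under the time one flow of $X^B_v$. The curves $t\mapsto e_q(tv)$ are horizontal, so $T$, $F$, $\beta$ are constant on $e_q(D)$.

Fix $v\in D$, $u\in\R^n$, and put $c(t,s)\coloneqq e_q(t(v+su))$. Then $\theta(\partial_tc)=v+su$ and $\omega(\partial_tc)=0$. Evaluating (\ref{Str}) on $(\partial_tc,\partial_sc)$ at $s=0$, we find that $y(t)\coloneqq\theta(\partial_sc)$ and $b(t)\coloneqq\omega(\partial_sc)$ satisfy
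$$y'=u+b\cdot v+T_q(v,y),\qquad b'=F_q(v,y),\qquad y(0)=0,\quad b(0)=0 .$$
Since $y(1)=(e_q^*\theta)_v(u)$ and $b(1)=(e_q^*\omega)_v(u)$, the forms $e_q^*\theta$ and $e_q^*\omega$ depend only on $(T_q,F_q)$.

The differential of $\pi\circ e_q$ at $0$ is the isomorphism $f(q)$. So, for small $D$, the map $(v,\gamma)\mapsto e_q(v)\gamma$ trivializes $Q$ over the open set $\pi(e_q(D))$. In this trivialization
$$\theta=\gamma^{-1}e_q^*\theta,\qquad \omega=\Ad_{\gamma^{-1}}e_q^*\omega+\gamma^{-1}d\gamma,\qquad \beta=\gamma^{-1}\beta_q .$$
Hence $\Psi(e_{q_1}(v)\gamma)\coloneqq e_{q_2}(v)\gamma$ preserves $\theta$, $\omega$, $\beta$, and with them the connection form $\omega-\beta(\theta)$ of $B-\beta$. The last assertion follows from $e_{q\gamma}(v)=e_q(\gamma v)\gamma$.
\end{proof}

\subsection{The characterization theorems}

Given a triple, take $G\coloneqq\OO(n)\times K$ and $Q\coloneqq\OO(M)\times_MP$ as in \cite{BT}, with $f$ the projection to the orthonormal frame bundle. A connection on $Q$ is a pair $(\nabla,A)$ with $\nabla$ metric; its torsion is $T^\nabla$ and its curvature is $(R^\nabla,F^A)$. Let $B_0\coloneqq(\nabla^g,A_0)$, and let $\sigma\coloneqq(R^g,F^{A_0})$ be its curvature.

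A local automorphism of the triple, combined with $\varphi_*$ on frames, gives a bundle isomorphism $Q_{U_1}\to Q_{U_2}$ which preserves $\theta$ and $B_0$, and hence every $\sigma_i$. In the other direction, let $\Psi:Q_{U_1}\to Q_{U_2}$ be a bundle isomorphism preserving $\theta$ and a connection of the form $(\nabla,A_0)$. Its base map $\varphi$ satisfies $\varphi_*\circ f(q)=f(\Psi(q))$, so it is an isometry. Thus $\Psi$ descends to a local automorphism of the triple on $P=Q/\OO(n)$.

\begin{proof}[Proof of Theorem \ref{Triples}]
(1) The element $\varepsilon\coloneqq(-\id,1)$ is central in $G$ and acts by $-\id$ on $\R^n$. Therefore $\sigma_i(q\varepsilon)=(-1)^i\sigma_i(q)$. A local symmetry at $x$ maps $q\in Q_x$ to $q\varepsilon$ and preserves $\sigma_1$, so local symmetry forces $\sigma_1=0$. This is the stated condition.

Conversely, if $\sigma_1=0$, apply Lemma \ref{Polar} with $B=B_0$, $\beta=0$, $q_1\in Q_x$ and $q_2=q_1\varepsilon$. We get $\Psi$ with $U_1=U_2$ and $\Psi(q)=q\varepsilon$ on $Q_x$. The induced local automorphism fixes $P_x$ pointwise and has $d_x\varphi=-\id$.

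(2) If the triple is locally homogeneous, then $\sigma$ is infinitesimally homogeneous, and $(G,H)$ is reductive because $G$ is compact. Theorem \ref{Main} gives $B=B_0+\beta=(\nabla,A)$ for which $\sigma$ and $\beta$ are parallel. In particular the second component $A-A_0$ of $\beta$ is parallel. Let $\omega$, $T$, $F$ be the connection form, torsion and curvature of $B$. Evaluate the structure equations of the torsion free connection $\omega_0=\omega-\beta(\theta)$ on $(X^B_u,X^B_v)$. Since $\beta$ is constant in these directions, we obtain
\begin{align*}
T(u,v)&=\beta(u)\cdot v-\beta(v)\cdot u,\\
F(u,v)&=\sigma(u,v)+\beta(T(u,v))-[\beta(u),\beta(v)].
\end{align*}
So $T$ and $F$ are constant along $B$-horizontal curves, which gives the other three equations.

Conversely, let $B=(\nabla,A)$ satisfy the four equations, and put $\beta\coloneqq(0,A-A_0)$. Then $T$, $F$, $\beta$ are $B$-parallel. Join $x_1$ to $x_2$ by a path, and let $q_1$, $q_2$ be the ends of a horizontal lift. Lemma \ref{Polar} applies to these points and gives $\Psi$ preserving $\theta$ and $B-\beta=(\nabla,A_0)$. It descends to a local automorphism with $\varphi(x_1)=x_2$.
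\end{proof}

\end{document}
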